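\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ST}{\mu_{\mathrm{ST}}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\begin{document}

\title[The discrepancy of Frobenius angles]{The discrepancy of Frobenius angles\\ of elliptic curves over a finite field}
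\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Frobenius angles of the elliptic curves over $\F_q$ equidistribute for the Sato--Tate measure, and Deligne's bound shows that their discrepancy is $O(q^{-1/4})$. We break this barrier for every $q$. The discrepancy is $O(q^{-1/3+\epsilon})$ if one uses the recently proved Riemann Hypothesis for Dirichlet $L$-functions, and $O(q^{-5/18+\epsilon})$ if one does not. The same bounds hold for the Legendre family and for Kloosterman sums in characteristics $2$ and $3$. For almost all prime fields we obtain the exponent $-5/12$, and the best possible exponent $-1/2$ when the interval is fixed.
\end{abstract}

\maketitle

\section{Introduction}

An elliptic curve $E$ over the finite field $\F_q$ has $q+1-t_E$ rational points, where $t_E=2\sqrt q\cos\theta_E$ for a unique angle $\theta_E\in[0,\pi]$. Birch \cite{Birch} proved that, as $E$ runs over all curves over a large prime field, these angles equidistribute for the measure $\ST=\frac2\pi\sin^2\theta\diff\theta$. The same law holds over arbitrary finite fields, with prescribed torsion or with the trace in a progression \cite{KP,BKP}. It also holds in one-parameter families \cite{Michel,OSS} and for Kloosterman sums \cite{Katz}.

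To measure the rate of convergence, let $\#'\cE=\sum_{E\in\cE}\lvert\Aut_{\F_q}E\rvert^{-1}$ for a set $\cE$ of isomorphism classes of elliptic curves over $\F_q$. For an interval $I\subset[0,\pi]$ we put
\[
\Delta(\cE,I)=\#'\{E\in\cE:\theta_E\in I\}-\ST(I)\,\#'\cE .
\]
When $\cE$ is the set of all classes, one has $\#'\cE=q$, and we write $\Delta(q,I)$.

The usual method expands the indicator function of $I$ in the characters of all the symmetric powers and applies Deligne's bound to each of them. Niederreiter \cite{Nied} carried this out for Kloosterman sums. For elliptic curves it gives
\begin{equation}\label{eq old}
\Delta(q,I)\ll q^{3/4},
\end{equation}
see \cite{Michel,BS,MP}. Asymptotic formulas in very short intervals are known over prime fields \cite{DKS,Ma}, but to our knowledge the exponent in \eqref{eq old} has never been lowered. Murty and Prabhu \cite[\S4]{MP} point out that the bound for each symmetric power should be sharp, and ask for the optimal error term. This leads to two questions.
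\begin{enumerate}
\item Does \eqref{eq old} hold for every $q$ with an exponent smaller than $\frac34$?
\item What is the right exponent for a typical prime?
\end{enumerate}

Our answer to the first question depends on the size of Dirichlet $L$-functions. We say that $\vartheta\in[0,\frac16]$ is \emph{admissible} if there is a constant $B$ such that
\[
L(\tfrac12+iu,\chi_D)\ll_\epsilon (1+\lvert u\rvert)^B\lvert D\rvert^{\vartheta+\epsilon}
\]
for all $u\in\R$ and all fundamental discriminants $D$. The value $\frac16$ is admissible by Conrey--Iwaniec \cite{CI} and Petrow--Young \cite{PY}. In November 2026, Alp\"oge, with Claude, gave a formally verified proof that no Dirichlet $L$-function vanishes in $\re s>\frac12$ (see \cite{Alpoge}, and \cite[Th.~1.1]{Liu}, \cite{Banks} for written accounts). This implies the Lindel\"of bound \cite[\S5.7]{IK}, so $\vartheta=0$ is admissible. As that theorem is very recent, we keep track of where it is used.

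\begin{theo}\label{Th all q}
Let $\vartheta$ be admissible. For every prime power $q$ and every interval $I\subset[0,\pi]$ we have
\[
\Delta(q,I)\ll_\epsilon q^{\frac23+\frac\vartheta3+\epsilon}.
\]
Thus $\Delta(q,I)\ll_\epsilon q^{2/3+\epsilon}$. Without the Riemann Hypothesis one obtains the exponent $\frac{13}{18}<\frac34$.
\end{theo}

\begin{theo}\label{Th primes}
For $Q\ge2$ we have
\[
\sup_I\sum_{p\le Q}\lvert\Delta(p,I)\rvert^2\ll_\epsilon Q^{2+\epsilon}
\qquad\text{and}\qquad
\sum_{p\le Q}\sup_I\lvert\Delta(p,I)\rvert^2\ll_\epsilon Q^{\frac{13}6+\epsilon},
\]
where $p$ runs over primes. Only the second bound uses the admissibility of $\vartheta=0$.
\end{theo}

Hence, for almost all primes $p$, the error is at most $p^{1/2+\epsilon}$ for a given interval, and at most $p^{7/12+\epsilon}$ for all intervals at once. The exponent $\frac12$ cannot be lowered. Indeed, quadratic twisting shows that $\Delta(p,[0,\frac\pi2])$ is half the weighted number of curves of trace $0$, and this is $\gg p^{1/2-\epsilon}$ by Siegel's theorem. We do not determine the best exponent that is valid for every $q$.

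In Section~\ref{sec general} we state two estimates for sums of class numbers, Theorems~\ref{Th general} and~\ref{Th general average}. Section~\ref{sec families} extends Theorem~\ref{Th all q} to curves with level structure, to the Legendre family and to Kloosterman sums. All the results on angles are deduced in Section~\ref{sec L}. Sections~\ref{sec proof} and~\ref{sec proof average} contain the proofs of the two estimates.

We write $e(x)=e^{2\pi ix}$ and $\sigma_s(n)=\sum_{b\mid n}b^s$. The number $\epsilon>0$ is arbitrarily small and may change from line to line. Implied constants may depend on $\epsilon$, on $\vartheta$, and on the integers $f$ and $r$ introduced below.

\section{Class numbers against functions of bounded variation}\label{sec general}

\subsection{Motivations and setting}

The exponent $\frac34$ also arises in the prime geodesic theorem for the modular surface, where Iwaniec \cite{Iwaniec} was the first to lower it. Building on work of Bykovskii \cite{Byk}, Soundararajan and Young \cite{SY} treat a smoothed count of geodesics spectrally, and remove the smoothing with Weil's bound and estimates for quadratic $L$-functions. Acosta Reche \cite{AR1,AR2} has extended their result to congruence groups and refined it.

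We borrow this division of the problem from \cite{SY}. Here the discriminants are $t^2-4n$ with $n$ large, in place of $t^2-4$, and holomorphic forms of all weights replace Maass forms. To allow level structures that are not coprime to $n$, we pass from class numbers to cusp forms through the Petersson formula at square arguments. This link between class numbers and symmetric squares goes back to Zagier \cite{Zagier}.

Let $\delta\equiv0,1\bmod4$ be an integer. For $c\ge1$, let $\rho_c(\delta)$ be the number of $x\bmod 2c$ with $x^2\equiv\delta\bmod4c$. It is also the number of roots modulo $c$ of any monic quadratic polynomial over $\Z$ of discriminant $\delta$. Put
\[
\nu_c(\delta)=\sum_{b\mid c}\mu(c/b)\rho_b(\delta),\qquad
\cL(s,\delta)=\zeta(2s)\sum_{c\ge1}\nu_c(\delta)c^{-s}.
\]
This is the $L$-function studied in \cite{Zagier}. For $\delta<0$, its value at $1$ is a normalized Hurwitz class number.

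Fix positive integers $f$ and $r$ with $f^2\mid r$.

\begin{defi}
A pair $(n,a)$ of integers with $n\ge1$ is \emph{compatible} if there is an integer $w_0$ such that
\begin{equation}\label{eq compatible}
f\mid 2w_0+a\qquad\text{and}\qquad f^2\mid w_0^2+aw_0+n .
\end{equation}
\end{defi}

Every pair is compatible when $f=1$. If $(n,a)$ is compatible and $t\equiv a\bmod r$, then
\begin{equation}\label{eq poly}
P_t(h)=\frac{w^2+tw+n}{f^2},\qquad w=w_0+fh,
\end{equation}
is a monic polynomial in $\Z[h]$ of discriminant $\delta_t=(t^2-4n)/f^2$. We set $X=2\sqrt n$ and
\[
A(g)=A_{n,a}(g)=\sum_{\substack{\lvert t\rvert<X\\ t\equiv a\bmod r}}g(t)\,\cL(1,\delta_t).
\]

\begin{defi}
We denote by $\cG_X$ the set of functions $g:\R\to\R$ that vanish for $\lvert t\rvert\ge X$, have total variation at most $1$, and satisfy $\int g=0$.
\end{defi}

\subsection{Statement of the main results}

The trivial bound for $A(g)$ on $\cG_X$ is $X^{1+\epsilon}$, and \eqref{eq old} corresponds to $X^{1/2}$.

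\begin{theo}\label{Th general}
Let $\vartheta$ be admissible. For every compatible pair $(n,a)$ and every $g\in\cG_X$ we have
\[
A_{n,a}(g)\ll X^{\frac{1+2\vartheta}3+\epsilon}.
\]
\end{theo}

In the next statement $f=r=1$, and for $G\in\cG_1$ we write $G_p(t)=G(t/2\sqrt p)$.

\begin{theo}\label{Th general average}
For $Q\ge2$ we have
\begin{align}
\sup_{G\in\cG_1}\sum_{p\le Q}\lvert A_{p,0}(G_p)\rvert^2&\ll Q^{1+\epsilon},\label{eq av1}\\
\sum_{p\le Q}\sup_{G\in\cG_1}\lvert A_{p,0}(G_p)\rvert^2&\ll Q^{\frac76+\epsilon}.\label{eq av2}
\end{align}
Only \eqref{eq av2} uses the admissibility of $\vartheta=0$.
\end{theo}

\section{Distribution of the angles in modular families}\label{sec families}

For integers $f,r\ge1$ and $a$, let $\cE(q;f,r,a)$ be the set of classes of elliptic curves $E/\F_q$ such that $E(\F_q)$ contains $(\Z/f\Z)^2$ and $t_E\equiv a\bmod r$. We do not assume here that $f^2\mid r$, nor that $r$ is coprime to $q$. Throughout this section $\vartheta$ is admissible, and the estimates are uniform in the interval $I\subset[0,\pi]$.

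\begin{theo}\label{Th level}
For every prime power $q$ we have
\[
\Delta(\cE(q;f,r,a),I)\ll q^{\frac23+\frac\vartheta3+\epsilon}.
\]
\end{theo}

Theorem~\ref{Th all q} is the case $f=r=1$. We give two applications.

\begin{cor}\label{Cor Legendre}
Let $q$ be odd, and let $E_\lambda$ be the curve $y^2=x(x-1)(x-\lambda)$. Then
\[
\#\{\lambda\in\F_q\smallsetminus\{0,1\}:\theta_{E_\lambda}\in I\}=\ST(I)\,q+O\big(q^{\frac23+\frac\vartheta3+\epsilon}\big).
\]
\end{cor}

When the characteristic $p$ is fixed, this is the Sato--Tate law for a single elliptic curve over the global field $\F_p(\lambda)$. The error term is smaller by a power than the one obtained by applying the Riemann Hypothesis to each of its symmetric power $L$-functions.

For $q$ a power of $p$ and $\lambda\in\F_q^\times$, write
\[
\mathrm{Kl}(\lambda)=\sum_{x\in\F_q^\times}e\Big(\frac{\Tr_{\F_q/\F_p}(x+\lambda/x)}p\Big)=2\sqrt q\cos\theta_\lambda,\qquad \theta_\lambda\in[0,\pi].
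\]
The following statement improves on the error term $O(q^{3/4})$ of \cite{Nied}.

\begin{cor}\label{Cor Kloosterman}
If $q$ is a power of $2$ or of $3$, then
\[
\#\{\lambda\in\F_q^\times:\theta_\lambda\in I\}=\ST(I)\,q+O\big(q^{\frac23+\frac\vartheta3+\epsilon}\big).
\]
\end{cor}

\section{$L$-functions of quadratic orders}\label{sec L}

\subsection{Properties of the $L$-functions}

Let $\delta=Dl^2$ be a discriminant that is not a square, with $D$ fundamental. By \cite[Prop.~3]{Zagier} (see also \cite[\S2]{SY}),
\begin{equation}\label{eq Zagier}
\cL(s,\delta)=L(s,\chi_D)\sum_{b\mid l}\frac{\mu(b)\chi_D(b)}{b^s}\,\sigma_{1-2s}(l/b).
\end{equation}
Moreover, if $\delta<0$ and $\mathcal O_\delta$ is the order of discriminant $\delta$, then
\begin{equation}\label{eq class number}
\sum_{\mathcal O\supset\mathcal O_\delta}\frac{h(\mathcal O)}{\lvert\mathcal O^\times\rvert}=\frac{\sqrt{\lvert\delta\rvert}}{2\pi}\,\cL(1,\delta).
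\end{equation}
The finite sum in \eqref{eq Zagier} is $O(l^\epsilon)$ for $\re s\ge\frac12$, so $\cL(1,\delta)\ll\lvert\delta\rvert^\epsilon$. It is multiplicative in $l$. If $p^j\parallel l$ and $\chi_D(p)=1$, its factor at $p$ for $s=1$ is $\sigma_{-1}(p^j)-p^{-1}\sigma_{-1}(p^{j-1})=1$. Hence
\begin{equation}\label{eq split}
\cL(1,p^2\delta)=\cL(1,\delta)\qquad\text{if }\chi_D(p)=1 .
\end{equation}

Fix an even smooth function $V$, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$, and put $W(x)=V(x)-V(2x)$. From now on $M$ runs over $1,2,4,\dots$. For an integer $c\neq0$ and a power of two $M_0\ge\frac12$, we have $\sum_{M\le M_0}W(c/M)=V(c/M_0)$.

\begin{lem}\label{Lem smooth}
Let $\vartheta$ be admissible, and let $U$ be smooth and supported in $[\frac12,2]$. For a fixed integer $J$ we have
\[
\sum_{c\ge1}\frac{\nu_c(\delta)}c\,U\Big(\frac cM\Big)\ll\lVert U\rVert_{C^J}\times
\begin{cases}M^\epsilon&\text{for every }\delta,\\
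\lvert\delta\rvert^{\vartheta+\epsilon}M^{-1/2}&\text{if $\delta$ is not a square.}\end{cases}
\]
If $\delta$ is not a square, then $\cL(1,\delta)=\zeta(2)\sum_M\sum_c\nu_c(\delta)c^{-1}W(c/M)$.
\end{lem}

\begin{proof}
The congruence $x^2\equiv\delta\bmod p^k$ has at most $4p^{\lfloor k/2\rfloor}$ solutions. So $\rho_b(\delta)\ll b^\epsilon b_1$, where $b_1^2$ is the largest square dividing $b$. This gives $\sum_{c\le2M}\lvert\nu_c(\delta)\rvert\ll M^{1+\epsilon}$ uniformly in $\delta$, and the first bound follows.

If $\delta$ is not a square, we write the sum as
\[
\frac1{2\pi i}\int_{(1)}\widetilde U(s)M^s\frac{\cL(1+s,\delta)}{\zeta(2+2s)}\diff s,
\]
where $\widetilde U$ is the Mellin transform, and we move the contour to $\re s=-\frac12$. No pole is crossed. The second bound follows from \eqref{eq Zagier} and $1/\zeta(1+iu)\ll\log(2+\lvert u\rvert)$. For the last assertion we make the same shift with $V$ in place of $U$. The function $\widetilde V$ has a simple pole of residue $1$ at $0$, and we let $M\to\infty$.
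\end{proof}

\subsection{Counting elliptic curves}

Let $q=p^\kappa$ and $f\mid q-1$. Let $t$ be an integer with $p\nmid t$, $t^2<4q$ and $t\equiv q+1\bmod f^2$. By the theorem of Deuring and Waterhouse, each order $\mathcal O\supset\mathcal O_{t^2-4q}$ is the endomorphism ring of exactly $h(\mathcal O)$ classes of curves of trace $t$. Such a curve has full rational $f$-torsion if and only if $\mathcal O\supset\mathcal O_{(t^2-4q)/f^2}$. Both facts are in \cite[Prop.~3.7, \S4]{Schoof}. With \eqref{eq class number} they give
\begin{equation}\label{eq Deuring}
\#'\{E:t_E=t,\ E[f]\subset E(\F_q)\}=\frac{\sqrt{4q-t^2}}{2\pi f}\,\cL\Big(1,\frac{t^2-4q}{f^2}\Big).
\end{equation}

The curves with $p\mid t_E$ are the supersingular ones, and their weighted number is $O(q^{1/2+\epsilon})$. For $\kappa\ge2$, this holds because there are at most $p$ supersingular $j$-invariants, each of total weight $1$. For $q=p\ge5$ the trace is $0$, and Deuring's formula \eqref{eq Deuring} remains true with $t=0$ and $f=1$.

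\subsection{Proofs of the results on angles}

\begin{proof}[Proof of Theorem~\ref{Th level}, assuming Theorem~\ref{Th general}]
After splitting the class of $a$ we may assume that $f^2\mid r$. The family is empty unless $f\mid q-1$ (by the Weil pairing) and $a\equiv q+1\bmod f^2$. In that case $(q,a)$ is compatible, with $w_0=-1$. Let $X=2\sqrt q$, and define
\[
g(X\cos\theta)=\tfrac14\big(\mathbf 1_I(\theta)-\ST(I)\big)\sin\theta\qquad(0\le\theta\le\pi),
\]
with $g=0$ elsewhere. Then $g\in\cG_X$, and \eqref{eq Deuring} gives
\begin{equation}\label{eq Delta}
\Delta(\cE(q;f,r,a),I)=\frac{2X}{\pi f}\Big(A_{q,a}(g)-\sum_{\substack{t\equiv a\bmod r\\ p\mid t,\ \lvert t\rvert<X}}g(t)\cL(1,\delta_t)\Big)+O(q^{\frac12+\epsilon}).
\end{equation}
By Theorem~\ref{Th general}, it suffices to show that the sum over $p\mid t$ is $O(X^{(1+2\vartheta)/3+\epsilon})$.

At most three values of $t$ satisfy $q\mid t^2$, and they contribute $O(X^\epsilon)$. This settles the case $\kappa=1$, so let $\kappa\ge2$. Write $t=pt'$ and $q=p^2q'$. The integers $t'$ run over at most $r$ classes $a'\bmod r$. Each pair $(q',a')$ is compatible, as one sees by choosing $w_0$ with $pw_0\equiv-1\bmod f^2$.

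If $q\nmid t^2$, the roots of $x^2-tx+q$ have distinct $p$-adic valuations, so $p$ splits in $\mathbf Q(\sqrt{\delta_t})$. By \eqref{eq split} we then have $\cL(1,\delta_t)=\cL(1,(t'^2-4q')/f^2)$. The sum over $p\mid t$ is therefore $\sum_{a'}A_{q',a'}(g(p\,\cdot))+O(X^\epsilon)$. Since $g(p\,\cdot)\in\cG_{X/p}$, a second application of Theorem~\ref{Th general} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th primes}, assuming Theorem~\ref{Th general average}]
For $q=p$ and $f=r=1$, the function $g$ above is $G_p$ for some $G\in\cG_1$ that depends only on $I$. By \eqref{eq Delta} we have $\Delta(p,I)\ll\sqrt p\,\lvert A_{p,0}(G_p)\rvert+p^{1/2+\epsilon}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor Legendre}]
Let $E:y^2=(x-e_1)(x-e_2)(x-e_3)$ have full rational $2$-torsion. Let $s(E)$ be the number of ordered pairs $i\ne j$ for which $e_j-e_i$ is a square. An isomorphism $E_\lambda\to E$ has the form $(x,y)\mapsto(u^2x+e_i,u^3y)$ with $u^2=e_j-e_i$, and each such triple $(i,j,u)$ determines one $\lambda$. So $E_\lambda\cong E$ for exactly $2s(E)/\lvert\Aut E\rvert$ values of $\lambda$.

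The point $(e_j,0)$ lies in $2E(\F_q)$ if and only if both differences $e_j-e_i$ are squares. Let $v(E)$ be the number of such points, and let $E'$ be the quadratic twist of $E$. Then $s(E)=3+v(E)-v(E')$. The structure of the $2$-part of $E(\F_q)$ shows that
\[
v=\mathbf 1_{\cE(q;2,8,q+1)}+2\cdot\mathbf 1_{\cE(q;4,1,0)} .
\]
Twisting is an involution of $\cE(q;2,1,0)$. It preserves the weights and sends $\theta$ to $\pi-\theta$, and this map preserves $\ST$. Hence $\#\{\lambda:\theta_{E_\lambda}\in I\}-\ST(I)(q-2)$ is a fixed linear combination of quantities $\Delta(\cE,I)$ and $\Delta(\cE,\pi-I)$, to which Theorem~\ref{Th level} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor Kloosterman}]
We may assume that $q\ge4$. For $p=2$, let $C_\lambda$ be the curve $y^2+xy=x^3+\lambda$ and let $r=4$. For $p=3$, let it be $y^2=x^3+x^2-\lambda$ and let $r=3$. By Lachaud--Wolfmann \cite{LW} and Katz--Livn\'e \cite{KL} (see also \cite{Moisio}), $C_\lambda$ has $j$-invariant $1/\lambda$ and trace $-\mathrm{Kl}(\lambda)\equiv1\bmod r$.

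In these characteristics, the curves with $j=0$ have trace divisible by $p$. Each $j\ne0$ carries two classes, with opposite traces and with two automorphisms each. So $\lambda\mapsto C_\lambda$ is a bijection from $\F_q^\times$ onto $\cE(q;1,r,1)$, all weights equal $\frac12$, and $\theta_{C_\lambda}=\pi-\theta_\lambda$. We conclude by Theorem~\ref{Th level}.
\end{proof}

\section{Proof of Theorem~\ref{Th general}}\label{sec proof}

For $j\ge1$, define $g_j(X\cos\theta)=\sin j\theta$ for $0\le\theta\le\pi$, and $g_j=0$ outside $[-X,X]$. Note that $\int g_j=0$ for $j\ge2$. We will cut $g$ into a function with small $L^1$-norm and a short combination of the $g_j$, and use the following two estimates. The first one is the counterpart of \cite[Th.~3.2]{SY}.

\begin{prop}\label{Prop short}
Let $g\in\cG_X$ and $H=1+\lVert g\rVert_1$. Then $A(g)\ll X^\epsilon(H^{1/2}X^\vartheta+X^{2\vartheta})$.
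\end{prop}

\begin{prop}\label{Prop low}
Let $1\le K\le X$, and let $g=\sum_{2\le j\le K}b_jg_j$ belong to $\cG_X$, with $b_j\ll1/j$. Then $A(g)\ll X^\epsilon(K+X^{1/4+\vartheta})$.
\end{prop}

\subsection{Poisson summation}

Write $r=f^2r_0$, and put $R=(fr_0)^2=rr_0$ and $n_0=r_0^2n$. For $\eta\in\SL_2(\Z/R\Z)$ and $c\ge1$, define
\[
S_\eta(m_1,m_2;c)=\sum_\gamma e\Big(\frac{\alpha m_1+dm_2}{Rc}\Big).
\]
The sum runs over $\gamma=\left(\begin{smallmatrix}\alpha&\beta\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$ with $\gamma\equiv\eta\bmod R$ and $0\le\alpha,d<Rc$. For $R=1$ this is the classical Kloosterman sum $S(m_1,m_2;c)$. Our Fourier transform is $\widehat G(\xi)=\int G(t)e(t\xi)\diff t$.

\begin{lem}\label{Lem Poisson}
There are complex numbers $\omega(\eta,m)$, independent of $c$, with $\lvert\omega\rvert\le1$ and $\omega(-\eta,-m)=\omega(\eta,m)$, such that for every Schwartz function $G$,
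\[
\sum_{t\equiv a\bmod r}G(t)\nu_c(\delta_t)=\frac1c\sum_{m\in\Z}\cS(m;c)\,\widehat G\Big(\frac m{rc}\Big),
\]
where $\cS(m;c)=\sum_\eta\omega(\eta,m)S_\eta(m^2,n_0;c)$. If $f=r=1$, then $\cS(m;c)=S(m^2,n;c)$. In all cases, uniformly in $m$,
\begin{equation}\label{eq Weil}
\sum_{c\le2M}\lvert\cS(m;c)\rvert\ll M^{3/2}(XM)^\epsilon .
\end{equation}
\end{lem}

\begin{proof}
Evaluating the Ramanujan sums, we find
\[
\nu_c(\delta_t)=\frac1c\sum_{\substack{d\bmod c\\(d,c)=1}}\ \sum_{h\bmod c}e\Big(\frac{dP_t(h)}c\Big).
\]
Fix an integer $d$ coprime to $c$, and put $v=r_0w$ with $w$ as in \eqref{eq poly}. By Poisson summation in $t$, the class of $d$ contributes
\[
\frac1{rc}\sum_{\substack{v\bmod fr_0c\\ v\equiv r_0w_0\bmod fr_0}}\ \sum_{u\in\Z}
e\Big(\frac{d(v^2+n_0)}{Rc}-\frac{ar_0u}R\Big)\widehat G\Big(\frac{cu+dv}{rc}\Big).
\]
The translation $(u,v)\mapsto(u-fr_0d,v+fr_0c)$ fixes $cu+dv$. It changes the phase by $dc+d(2w+a)/f$, which is an integer by \eqref{eq compatible}. So we may sum over any set of representatives for this translation.

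Complete $(c,d)$ to a matrix $\gamma=\left(\begin{smallmatrix}\alpha&\beta\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$, and substitute
\[
u=d\ell-\beta m,\qquad v=\alpha m-c\ell .
\]
Then $cu+dv=m$, the translation becomes $\ell\mapsto\ell-fr_0$, and
\[
\frac{dv^2}c=\frac{v(m-cu)}c=\frac{\alpha m^2}c-\ell m-uv .
\]
We extend the sum over $\ell\bmod fr_0$ to $\ell\bmod R$. The contribution of $d$ becomes
\[
\frac1c\sum_{m\in\Z}\omega_0(\gamma,m)\,e\Big(\frac{\alpha m^2+dn_0}{Rc}\Big)\widehat G\Big(\frac m{rc}\Big),
\]
where
\[
\omega_0(\gamma,m)=\frac1{fR}\sum_{\substack{\ell\bmod R\\ v\equiv r_0w_0\bmod fr_0}}e\Big(-\frac{\ell m+uv+ar_0u}R\Big).
\]
This last expression depends on $\gamma$ only modulo $R$. Changing $\ell$ into $-\ell$ shows that $\omega_0(-\gamma,-m)=\omega_0(\gamma,m)$. For each class $d\bmod c$ there are $R^2$ choices of $\gamma$ with $0\le\alpha,d<Rc$. Averaging over them gives the identity, with $\omega=\omega_0/R^2$.

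To prove \eqref{eq Weil}, write $c=c'c''$ with $c'\mid R^\infty$ and $(c'',R)=1$. The sum $S_\eta(m^2,n_0;c)$ is either empty or runs over $\alpha,d\bmod Rc$ in given classes modulo $R$, subject to $\alpha d\equiv1+\beta_0c\bmod Rc$, where $\beta_0$ is the upper right entry of $\eta$. By the Chinese Remainder Theorem, it is the product of a sum with at most $R^2c'$ terms and a classical Kloosterman sum modulo $c''$. Weil's bound shows that it is $\ll c'(c'')^{1/2+\epsilon}(n_0,c'')^{1/2}$. We sum this using $\sum_{c''\le x}(n_0,c'')\le x\sigma_0(n_0)$ and $\sum_{c'\mid R^\infty}(c')^{-1/2}\ll1$.
\end{proof}

\subsection{Decomposition of the sum}

Let $\psi$ be the Schwartz function with $\widehat\psi=V$, and let $\psi_y(t)=y^{-1}\psi(t/y)$. Let $g\in\cG_X$. For powers of two $N$ we define
\begin{align*}
T_{M,N}(g)&=\sum_{c\ge1}\frac{W(c/M)}{c^2}\sum_{m\in\Z}W\Big(\frac mN\Big)\cS(m;c)\,\widehat g\Big(\frac m{rc}\Big)&&(N\ge1),\\
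T_{M,>N}(g)&=\sum_{c\ge1}\frac{W(c/M)}c\sum_{t\equiv a\bmod r}(g-g*\psi_{rc/N})(t)\,\nu_c(\delta_t)&&(N\ge\tfrac12).
\end{align*}
The Fourier transform of $g*\psi_{rc/N}$ at $m/rc$ is $V(m/N)\widehat g(m/rc)$, and $\widehat g(0)=0$. So Lemmas~\ref{Lem smooth} and~\ref{Lem Poisson} give
\begin{equation}\label{eq decomposition}
A(g)=\zeta(2)\sum_M\Big(T_{M,>N_M}(g)+\sum_{1\le N\le N_M}T_{M,N}(g)\Big)
\end{equation}
for any choice of powers of two $N_M\ge\frac12$.

\begin{lem}\label{Lem pieces}
Let $g\in\cG_X$ and $H=1+\lVert g\rVert_1$. Then
\begin{equation}\label{eq tail}
T_{M,>N}(g)\ll(XM)^\epsilon\Big(\frac{\min(H,1+M/N)(X+M/N)^{2\vartheta}}{M^{1/2}}+\min\Big(1,\frac{HN}M\Big)\Big).
\end{equation}
For $1\le N\le X$ we have
\begin{align}
\sum_M\lvert T_{M,>N}(g)\rvert&\ll X^{2\vartheta+\epsilon}\big(1+(H/N)^{1/2}\big),\label{eq tail sum}\\
\sum_M\lvert T_{M,N}(g)\rvert&\ll X^\epsilon(HN)^{1/2}.\label{eq Weil sum}
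\end{align}
\end{lem}

\begin{proof}
Put $y=rM/N$. Since $\int\psi=1$, we have $T_{M,>N}(g)=\sum_t\sum_c\nu_c(\delta_t)c^{-1}U_t(c/M)$, where for $x>0$
\[
U_t(x)=W(x)\int\big(g(t)-g(t-yz)\big)\frac{\psi(z/x)}x\diff z .
\]
Differentiating under the integral sign gives
\[
\lVert U_t\rVert_{C^J}\ll\Omega(t):=\int\frac{\lvert g(t)-g(t-yz)\rvert}{(1+\lvert z\rvert)^4}\diff z .
\]
We claim that, for every real $x$,
\[
\sum_{t\in\Z}\lvert g(t)-g(t-x)\rvert\le\min(2H,1+\lvert x\rvert).
\]
For the first bound, the sum of $\lvert g\rvert$ over a translate of $\Z$ is at most $\lVert g\rVert_1$ plus the variation of $g$. For the second, we split $t$ into classes modulo $\lfloor\lvert x\rvert\rfloor+1$. In each class the intervals joining $t-x$ to $t$ are disjoint.

The summand vanishes unless $\lvert t\rvert\le X+\lvert x\rvert$, and $\lvert\delta_t\rvert\le(X+\lvert t\rvert)^2$. Hence
\[
\sum_t\Omega(t)\lvert\delta_t\rvert^{\vartheta+\epsilon}\ll\min(H,1+y)(X+y)^{2\vartheta+2\epsilon}.
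\]
By Lemma~\ref{Lem smooth}, the $t$ for which $\delta_t$ is not a square give the first term of \eqref{eq tail}. There are $O(\sigma_0(4n))$ integers $t$ for which $t^2-4n$ is a square. They satisfy $\lvert t\rvert\ge X$, so $g(t)=0$ and $\Omega(t)\ll\min(1,H/y)$. The first bound of Lemma~\ref{Lem smooth} shows that they give the second term.

We obtain \eqref{eq tail sum} by summing \eqref{eq tail} separately over $M\le HN$ and $M>HN$, using $H\ll X$ and $2\vartheta<\frac12$. Finally $\widehat g(\xi)\ll\min(H,\lvert\xi\rvert^{-1})$, so \eqref{eq Weil} gives
\[
T_{M,N}(g)\ll(XM)^\epsilon NM^{-1/2}\min(H,M/N).
\]
Summing over $M$ yields \eqref{eq Weil sum}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop short}]
In \eqref{eq decomposition}, take every $N_M$ to be the largest power of two not exceeding $X^{2\vartheta}$. Then apply \eqref{eq tail sum} and \eqref{eq Weil sum}.
\end{proof}

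\subsection{Cusp forms of all weights}

For $k\ge3$, let $\mathcal B_k$ be an orthonormal basis of the space of cusp forms of weight $k$ for $\Gamma(R)$. The inner product is $\int_{\Gamma(R)\backslash\mathbf H}F_1\overline{F_2}\,y^{k-2}\diff x\diff y$. For $F(z)=\sum_{m\ge1}a_F(m)e(mz/R)$ we put
\[
\phi_F(m)=\big(R\,\Gamma(k-1)\big)^{1/2}\Big(\frac R{4\pi m}\Big)^{\frac{k-1}2}a_F(m).
\]
Since $\Gamma(R)$ is normal in $\SL_2(\Z)$, each $\eta\in\SL_2(\Z/R\Z)$ acts unitarily on this space by $F\mapsto F|\eta$.

For $R\ge3$, the Petersson formula reads
\begin{multline}\label{eq Petersson}
\sum_{F\in\mathcal B_k}\overline{\phi_F(m_1)}\phi_{F|\eta}(m_2)=O(\mathbf 1_{m_1=m_2})\\
+\frac{2\pi}{i^kR}\sum_{c\ge1}\frac{\big(S_\eta+(-1)^kS_{-\eta}\big)(m_1,m_2;c)}c\,J_{k-1}\Big(\frac{4\pi\sqrt{m_1m_2}}{Rc}\Big).
\end{multline}
This is the computation of \cite[\S14.2]{IK}, applied to the Poincar\'e series $\sum_\gamma(cz+d)^{-k}e(m_1\gamma z/R)$, where $\gamma\equiv\eta\bmod R$ is taken modulo left translations by $R\Z$. The matrices with $c>0$ give $S_\eta$, those with $c<0$ give $(-1)^kS_{-\eta}$, and at most one class has $c=0$.

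For every $R\ge1$ we also have the spectral large sieve
\begin{equation}\label{eq large sieve}
\sum_{3\le k\le K}k\sum_{F\in\mathcal B_k}\Big\lvert\sum_{m\le Y}x_m\phi_F(m)\Big\rvert^2\ll Y^\epsilon(K^2+Y)\sum_{m\le Y}\lvert x_m\rvert^2 .
\end{equation}
Indeed, the map $F(z)\mapsto R^{k/2}F(Rz)$ identifies our space with $\bigoplus_{\chi\bmod R}S_k(\Gamma_0(R^2),\chi)$, and it multiplies inner products by a constant depending only on $R$. For each summand, \eqref{eq large sieve} is the inequality of Deshouillers and Iwaniec \cite[Th.~2]{DI}, extended to arbitrary nebentypus by Drappeau \cite[Prop.~4.7]{Drappeau}.

\begin{lem}\label{Lem Deligne}
For every $m\ge1$ we have $\sum_{3\le k\le K}k\sum_{F\in\mathcal B_k}\lvert\phi_F(m)\rvert^2\ll m^\epsilon K^2$.
\end{lem}

\begin{proof}
The sum does not depend on the orthonormal bases. By newform theory, we may assume that each $F(Rz)$ is a linear combination of the forms $F_0(bz)$, $b\mid R^2$, for a single newform $F_0$. Let $\lambda_{F_0}$ denote its normalized Hecke eigenvalues. Then $\phi_F$ is a Dirichlet convolution $\lambda_{F_0}*x$, with $x$ supported on the divisors of $R^2$.

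By Deligne's theorem \cite{Deligne}, both $\lambda_{F_0}$ and its convolution inverse are bounded by $\sigma_0$. Inverting the convolution gives $\max\lvert x\rvert\ll\sum_{b\mid R^2}\lvert\phi_F(b)\rvert$. Hence $\phi_F(m)\ll\sigma_0(m)\sum_{b\mid R^2}\lvert\phi_F(b)\rvert$. It remains to apply \eqref{eq large sieve} to each $b\mid R^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop low}]
After splitting the class of $a$ into two classes modulo $2r$, we may assume that $R\ge4$. Let $k=j+1$. The identities
\[
\int_0^\pi\cos(j\theta)e^{ix\cos\theta}\diff\theta=\pi i^jJ_j(x),\qquad J_{j-1}(x)+J_{j+1}(x)=\frac{2j}xJ_j(x)
\]
give
\[
\widehat{g_j}(\xi)=i^{k-2}(k-1)\frac{J_{k-1}(2\pi X\xi)}{2\xi},\qquad \widehat{g_j}(-\xi)=(-1)^k\widehat{g_j}(\xi).
\]
For $m>0$ and $\xi=m/rc$, the argument of the Bessel function is $4\pi\sqrt{m^2n_0}/Rc$. The symmetry of $\omega$ gives
\[
\cS(m;c)+(-1)^k\cS(-m;c)=\sum_\eta\omega(\eta,m)\big(S_\eta+(-1)^kS_{-\eta}\big)(m^2,n_0;c).
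\]
We sum $T_{M,N}(g)$ over $M$, pair $m$ with $-m$, and apply \eqref{eq Petersson}. Since $(k-1)b_{k-1}\ll1$, we obtain
\[
\sum_MT_{M,N}(g)\ll\frac KN+\sum_\eta\sum_{k=3}^{K+1}\sum_{F\in\mathcal B_k}\lvert\phi_{F|\eta}(n_0)\rvert\,
\Big\lvert\sum_{m\ge1}\frac{W(m/N)\overline{\omega(\eta,m)}}m\phi_F(m^2)\Big\rvert .
\]
Consider a dyadic range $k\asymp K'$. We apply the Cauchy--Schwarz inequality, then Lemma~\ref{Lem Deligne} to the basis $(F|\eta)_F$, and \eqref{eq large sieve} with $Y=4N^2$. For $N\le X$, this range contributes
\[
\ll\frac{X^\epsilon}{K'}\cdot K'\cdot\Big(\frac{K'^2+N^2}N\Big)^{1/2}.
\]
Therefore $\sum_MT_{M,N}(g)\ll X^\epsilon(KN^{-1/2}+N^{1/2})$.

Now take all the $N_M$ in \eqref{eq decomposition} equal to a power of two $N_0\in[1,X]$. With \eqref{eq tail sum} we get
\[
A(g)\ll X^\epsilon\big(K+N_0^{1/2}+X^{\frac12+2\vartheta}N_0^{-1/2}\big),
\]
and we choose $N_0\asymp X^{1/2+2\vartheta}$.
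\end{proof}

\subsection{End of the proof}

\begin{lem}\label{Lem Fejer}
Let $g\in\cG_X$ and let $K\ge1$ be an integer. Put
\[
b_j=\frac2\pi\int_0^\pi g(X\cos\theta)\sin j\theta\diff\theta,\qquad g^{(K)}=\sum_{2\le j\le K}\Big(1-\frac jK\Big)b_jg_j .
\]
Then $b_j\ll1/j$, the functions $g^{(K)}$ and $\frac12(g-g^{(K)})$ belong to $\cG_X$, and
\[
\lVert g-g^{(K)}\rVert_1\ll XK^{-1}\log2K .
\]
\end{lem}

\begin{proof}
Extend $\theta\mapsto g(X\cos\theta)$ from $[0,\pi]$ to an odd $2\pi$-periodic function. Its variation over a period is at most $2$, so $b_j\ll1/j$. We have $b_1=0$ because $\int g=0$. Thus $g^{(K)}$ corresponds to the convolution of this function with the Fej\'er kernel $\Phi_K$, normalized to have mass $1$.

The convolution does not increase the variation, and by oddness half of the variation lies on $[0,\pi]$. A translation by $\varphi$ changes the function by $O(\lvert\varphi\rvert)$ in $L^1$-norm, and $\int_{-\pi}^\pi\lvert\varphi\rvert\Phi_K(\varphi)\diff\varphi\ll K^{-1}\log2K$. Finally $\lvert\diff t\rvert\le X\diff\theta$.
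\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th general}]
We apply Proposition~\ref{Prop short} to $\frac12(g-g^{(K)})$ and Proposition~\ref{Prop low} to $g^{(K)}$. For $K\le X$ this gives
\[
A(g)\ll X^\epsilon\big(X^{\frac12+\vartheta}K^{-1/2}+X^{2\vartheta}+K+X^{\frac14+\vartheta}\big).
\]
Take $K=\lfloor X^{(1+2\vartheta)/3}\rfloor$. As $\vartheta\le\frac16$, each of the four terms in parentheses is $O(K)$.
\end{proof}

\section{Proof of Theorem~\ref{Th general average}}\label{sec proof average}

In this section $f=r=R=1$. It suffices to treat the primes $Q/2<p\le Q$. We put $Z=\sqrt Q$, so that $X=2\sqrt p\asymp Z$, and we write $A_p=A_{p,0}$. For $k\ge3$, let $\Lambda_k(p)=\sum_F\lambda_F(p)$, where $F$ runs over the Hecke eigenforms of weight $k$ and level $1$. There are $O(k)$ of them, and none when $k$ is odd.

For even $k\ge4$, the Eichler--Selberg trace formula and \eqref{eq class number} give
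\[
A_p(g_{k-1})=-\pi\Lambda_k(p)-\pi p^{(1-k)/2}.
\]
For odd $k$ the function $g_{k-1}$ is odd, so $A_p(g_{k-1})=0$. Hence
\begin{equation}\label{eq trace}
A_p(G_p^{(K)})=\sum_{3\le k\le K}x_k\Lambda_k(p)+O(1),\qquad x_k\ll1/k,
\end{equation}
where the $x_k$ depend on $G$ and $K$ but not on $p$.

For an eigenform of norm $1$ one has $k\lvert\phi_F(1)\rvert^2\asymp L(1,\Sym^2F)^{-1}\gg k^{-\epsilon}$, see \cite[\S5.12]{IK}. So the dual form of \eqref{eq large sieve} gives, for arbitrary complex numbers $x_k$ and $K\ll Z$,
\begin{equation}\label{eq dual}
\sum_{p\le Q}\Big\lvert\sum_{3\le k\le K}x_k\Lambda_k(p)\Big\rvert^2\ll Q^{1+\epsilon}\sum_kk\lvert x_k\rvert^2 .
\end{equation}

\begin{proof}[Proof of \eqref{eq av1}]
Take $K=\lceil Z\rceil$. By Lemma~\ref{Lem Fejer} we have $\sum_{t\in\Z}\lvert(G_p-G_p^{(K)})(t)\rvert\ll\log Q$, and therefore $A_p(G_p-G_p^{(K)})\ll Q^\epsilon$. The result follows from \eqref{eq trace} and \eqref{eq dual}.
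\end{proof}

For \eqref{eq av2} we need a maximal inequality for sums of Kloosterman sums.

\begin{lem}\label{Lem maximal}
Let $M\le Z$ and $1\le N\le MZ^{-1/3}$. Put
\[
Y(n,\tau)=\sum_{c\ge1}\sum_{m\ne0}\frac{W(c/M)W(m/N)}{cm}S(m^2,n;c)\,e\Big(\frac{m\tau}c\Big)
\]
and $Y^*(n)=\sup_{\lvert\tau\rvert\le2Z}\lvert Y(n,\tau)\rvert$. Then $\sum_{n\le Q}Y^*(n)^2\ll Q^{1+\epsilon}Z^{1/3}$.
\end{lem}

\begin{proof}
Let $y=M/N$, so that $Z^{1/3}\le y\le Z$. For $k=1,2$, the Sobolev--Gallagher inequality gives
\begin{equation}\label{eq Sobolev}
Y^*(n)^{2k}\ll\frac1y\int_{-2Z}^{2Z}\big(\lvert Y(n,\tau)\rvert^{2k}+\lvert y\,\partial_\tau Y(n,\tau)\rvert^{2k}\big)\diff\tau .
\end{equation}
Both $Y$ and $y\,\partial_\tau Y$ have the shape
\[
Y_0(n,\tau)=\sum_{c\asymp M}\ \sum_{\substack{d\bmod c\\(d,c)=1}}\ \sum_{\lvert m\rvert\asymp N}x_{c,m}\,e\Big(\frac{\bar dm^2+dn+m\tau}c\Big),\qquad x_{c,m}\ll\frac1{MN}.
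\]

Suppose first that $M\ge Z^{2/3}$. For fixed $\tau$ we apply the large sieve for the Farey fractions $d/c$ \cite[\S7.3]{IK}. We then extend the sum over $\bar d$ to all residues modulo $c$. This gives
\[
\sum_{n\le Q}\lvert Y_0(n,\tau)\rvert^2\ll\frac{(Q+M^2)M}{(MN)^2}\,\#\{(c,m,m'):c\mid m^2-m'^2\}.
\]
The number of triples is $O(MN+N^{2+\epsilon})$, so the right-hand side is $O(Q^{1+\epsilon}/N)$. By \eqref{eq Sobolev}, $\sum_nY^*(n)^2\ll Q^{1+\epsilon}Z/M$, which suffices.

Suppose now that $M<Z^{2/3}$. Choose a Schwartz function $\Psi\ge0$ with $\Psi\ge1$ on $[-2,2]$ and $\widehat\Psi$ supported in $[-1,1]$. We insert the weight $\Psi(n/Q)\Psi(\tau/Z)$, expand the fourth power, and apply Poisson summation in $n$. We find
\[
\sum_{n\le Q}\int_{-2Z}^{2Z}\lvert Y_0(n,\tau)\rvert^4\diff\tau\ll\frac{QZ}{(MN)^4}\,\mathcal N,
\]
where $\mathcal N$ counts the tuples $(c_i,d_i,m_i)_{i\le4}$ such that
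\[
\Big\lVert\frac{d_1}{c_1}+\frac{d_2}{c_2}-\frac{d_3}{c_3}-\frac{d_4}{c_4}\Big\rVert_{\R/\Z}\le\frac1Q,\qquad
\Big\lvert\frac{m_1}{c_1}+\frac{m_2}{c_2}-\frac{m_3}{c_3}-\frac{m_4}{c_4}\Big\rvert\le\frac1Z .
\]

Let $L$ be the least common multiple of the $c_i$. The first linear form is a surjective homomorphism from $\prod_i\Z/c_i\Z$ to $L^{-1}\Z/\Z$. So, for given $c_i$, there are $O(M^4/L+M^4/Q)$ choices of the $d_i$.

For the term $M^4/L$ we discard the second condition, and use
\[
\sum_{c_1,\dots,c_4}\frac1L\le\sum_{L\le16M^4}\frac{\sigma_0(L)^4}L\ll M^\epsilon .
\]
For the term $M^4/Q$, we note that once $c_1,c_2,c_3$ and all the $m_i$ are fixed, the second condition leaves $O(1+M^2/NZ)$ values of $c_4$. Thus
\[
\mathcal N\ll M^{4+\epsilon}N^4+\frac{M^7N^4}Q\Big(1+\frac{M^2}{NZ}\Big).
\]
Since $Z/y\le Z^{2/3}$ and $M<Z^{2/3}$, the inequality \eqref{eq Sobolev} yields
\[
\sum_{n\le Q}Y^*(n)^4\ll Q^{1+\epsilon}\Big(\frac Zy\Big(1+\frac{M^3}Q\Big)+\frac{M^4}Q\Big)\ll Q^{1+\epsilon}Z^{2/3}.
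\]
We conclude by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of \eqref{eq av2}]
Take $K=\lceil Z^{1/3}\rceil$. By \eqref{eq trace},
\[
\sup_G\lvert A_p(G_p^{(K)})\rvert\ll1+\sum_{3\le k\le K}\frac{\lvert\Lambda_k(p)\rvert}k .
\]
By \eqref{eq dual} we have $\sum_p\lvert\Lambda_k(p)\rvert^2\ll Q^{1+\epsilon}k$ for each $k\le K$. Minkowski's inequality then shows that this part contributes $O(Q^{1+\epsilon}K)$ to \eqref{eq av2}.

It remains to treat $g=\frac12(G_p-G_p^{(K)})$, for which $H=1+\lVert g\rVert_1\ll Z^{2/3+\epsilon}$. We use \eqref{eq decomposition}. If $Z^{1/3}\le M\le Z$, we let $N_M$ be the largest power of two not exceeding $MZ^{-1/3}$. Otherwise we let $N_M=\frac12$. With $\vartheta=0$, the bound \eqref{eq tail} gives
\[
T_{M,>N_M}(g)\ll(ZM)^\epsilon\times\begin{cases}1+\min(M,Z^{1/3})M^{-1/2}&\text{if }M\le Z,\\ Z^{2/3}M^{-1/2}&\text{if }M>Z.\end{cases}
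\]
These terms add up to $O(Z^{1/6+\epsilon})$, uniformly in $p$ and $G$.

There remain $O(\log^2Q)$ terms $T_{M,N}(g)$, all in the range of Lemma~\ref{Lem maximal}. Integration by parts gives $\widehat g(\xi)=-(2\pi i\xi)^{-1}\int e(\tau\xi)\diff g(\tau)$. Hence
\[
T_{M,N}(g)=-\frac1{2\pi i}\int Y(p,\tau)\diff g(\tau)\ll Y^*(p),
\]
uniformly in $G$. By Lemma~\ref{Lem maximal}, the total is $O(Q^{1+\epsilon}Z^{1/3})=O(Q^{7/6+\epsilon})$.
\end{proof}

\end{document}
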